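\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Exp}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\K}{\mathcal K}
\newcommand{\dens}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Div}{div}
\title{A short proof of hydrodynamics and hydrostatics for asymmetric particle systems with open boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Bahadoran's theorem that open attractive systems with product invariant measures converge, under Euler scaling, to the entropy solution of a conservation law with Bardos--Le Roux--N\'ed\'elec boundary conditions. Local equilibrium is obtained by packing particles along one lattice line at a time, without irreducibility or any classification of stationary measures. We also prove the required uniqueness theorem for the equation, and recover the hydrostatic limit.
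\end{abstract}

\section{Introduction}

A driven lattice gas in contact with reservoirs need not adopt their densities near the boundary. Its macroscopic evolution is a scalar conservation law, in which the reservoirs enter through the boundary conditions of Bardos, Le Roux and N\'ed\'elec (\cite{bln}). Bahadoran (\cite{ba}) proved this in all dimensions for the Misanthrope's process and the exclusion process with overtaking, extending Rezakhanlou's theorem on $\Z^d$ (\cite{rez}). He also established the stationary phase diagram predicted in \cite{ps}. Later work treats other reservoirs and time scales for one-dimensional exclusion (\cite{dmox,xu1,xu2}). On $\Z$ there is also a constructive approach based on Riemann problems (see \cite{bgrs}).

\medskip
The method of \cite{rez,ba} is to couple the system with stationary ones, derive entropy inequalities for a limiting Young measure, and conclude by uniqueness. We keep this scheme, and the coupling of reservoirs introduced in \cite{ba}. In that paper, local equilibrium rests on the classification of the shift-invariant stationary measures of the coupled process on $\Z^d$. This is transferred to the open system by a further coupling and a finite propagation estimate. The entropy inequalities are computed from the coupled generator, separately for each model.

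\medskip
Our proof replaces these steps by three observations. First, both models are generated by monotone conservative maps, as in \cite{bgrs}. The identity used in \cite{cm,ct} for monotone difference schemes then gives the entropy inequality with no computation of coupled rates. Second, two configurations packed against the end of a segment are ordered. Since opposite discrepancies seldom annihilate, the system must therefore be nearly ordered with each stationary system on most segments, and hence close to the one of the same density. Third, each elementary current involves a single lattice line, and the Young measures obtained from different directions agree automatically. So one never has to compare sites on different lines.

\medskip
Uniqueness of measure-valued solutions is quoted in \cite{ba} from \cite{vov}, which concerns bounded domains. The domains here may be unbounded and rough, so we include a proof. It uses Kru\v zkov's doubling of variables (\cite{kru}) and Otto's boundary entropies (\cite{ott}), but no boundary charts. For the hydrostatic limit, one exponential test function replaces the comparison arguments of \cite{ba}; the long-time asymptotics of the equation, also studied there, are not needed. The hypothesis on the domain in \cite{ba} must be read as excluding slits, since the theorem is false otherwise (see the remark after Theorem \ref{main}).

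\medskip
Section \ref{framework} contains the setting and the statements. The particle system is analyzed in Section \ref{micro} and the equation in Section \ref{macro}. Appendix \ref{overtaking} checks that the proofs apply to the exclusion process with overtaking.

\section{The framework and results}\label{framework}

\textbf{Notation.} Fix $\K\in\N\cup\{\infty\}$, and let $E=[0,\K]\cap\Z$ and $\dens=[0,\K]\cap\R$. Configurations $\eta\in E^{\Z^d}$ are ordered sitewise, and $\tau_xg(\eta)=g(\eta(x+\cdot))$. A function $g$ is \emph{Lipschitz} if $|g(\eta)-g(\xi)|\le C\sum_{x\in S}|\eta(x)-\xi(x)|$ for some $C$ and some finite $S$. Lattice distances are measured in the maximum norm $|\cdot|$. We write $\mu(f)$ for $\int f\,d\mu$.

\medskip\noindent
\textbf{The model on $\Z^d$.} In the Misanthrope's process, a particle jumps from $x$ to $x+z$ at rate $p(z)b(\eta(x),\eta(x+z))$. Here $p\neq\delta_0$ is a probability on $\Z^d$ with finite first moment. The function $b\ge0$ is bounded, nondecreasing in its first argument and nonincreasing in the second, and $b(i,l)>0$ exactly when $i>0$ and $l<\K$. The microscopic flux and the range are
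\[
j(\eta)=\sum_z z\,p(z)\,b(\eta(0),\eta(z)),\qquad \Delta=\sup\{|z|:p(z)>0\}\le\infty .
\]
We assume that the generator $L$ has invariant measures $\nu_\rho=\theta_\rho^{\otimes\Z^d}$, $\rho\in\dens$, where $\theta_\rho$ has mean $\rho$ and is stochastically nondecreasing in $\rho$. By \cite{coc}, this holds under the algebraic conditions on $b$ imposed in \cite{ba}. For the exclusion process with overtaking, $L$, $j$, $\Delta$ and $\nu_\rho$ are given in Appendix \ref{overtaking}.

\medskip\noindent
\textbf{Open-boundary dynamics.} Let $\Omega\subset\R^d$ be open, and let $\sigma$ be the $(d-1)$-dimensional Hausdorff measure on $\partial\Omega$. We assume throughout that $\sigma$ is locally finite. Then $\partial\Omega$ is Lebesgue-null, and $\nabla\one_\Omega$ is a measure with $|\nabla\one_\Omega|\le\sigma$ (\cite[Section 3.5]{afp}).

Let $\Omega_N=\Z^d\cap N\Omega$. The remaining sites are reservoirs, with densities $\lambda_N(x)\in\dens$ bounded uniformly in $N$ and $x$. The open system on $E^{\Omega_N}$ has generator
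\begin{equation}\label{open}
L_Nf(\eta)=\int Lf(\eta\oplus\overline\eta)\bigotimes_{x\notin\Omega_N}\theta_{\lambda_N(x)}(d\overline\eta(x)),
\end{equation}
where $\eta\oplus\overline\eta$ equals $\eta$ on $\Omega_N$ and $\overline\eta$ elsewhere. Unless stated otherwise, configurations on $\Omega_N$ are extended by zero. We set $\nu^N_c=\theta_c^{\otimes\Omega_N}$.

As in \cite{ba}, the reservoirs have a bounded measurable trace $\hat\lambda:\partial\Omega\to\dens$, in the sense that for some constant $C_0$,
\begin{equation}\label{trace}
\limsup_{N\to\infty}N^{1-d}\sum_{x\notin\Omega_N,\ d(x,\Omega_N)\le r}\varphi(x/N)f(\lambda_N(x))\le C_0(1+r)\int\varphi\, f(\hat\lambda)\,d\sigma
\end{equation}
for all integers $1\le r\le\Delta$ and all nonnegative $\varphi\in C_c(\R^d)$, $f\in C(\dens)$.

\subsection{Hydrodynamic limit}

Let $h:\dens\to\R^d$ be Lipschitz, and consider in $Q=(0,\infty)\times\Omega$ the equation
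\begin{equation}\label{law}
\partial_t\rho+\Div_x h(\rho)=0 .
\end{equation}
For $c\in\dens$, define the entropy pairs $(\phi_c^\pm,\psi_c^\pm)$ by
\[
\phi_c^\pm(r)=(r-c)^\pm,\qquad \psi_c^+(r)=h(r\vee c)-h(c),\qquad \psi_c^-(r)=h(r\vee c)-h(r).
\]
By a \emph{Young measure} we mean a measurable family $(\pi_{t,x})_{(t,x)\in Q}$ of probabilities on a fixed compact subset of $\dens$. Following \cite{dip,vov}, it is a \emph{measure-valued (mv) entropy solution} with bounded data $\rho_0,\hat\lambda$ if, for some $M$,
\begin{equation}\label{entropy}
\int_Q\big[\partial_t\varphi\,\pi_{t,x}(\phi)+\nabla_x\varphi\cdot\pi_{t,x}(\psi)\big]dx\,dt
+\int_\Omega\varphi(0,\cdot)\phi(\rho_0)\,dx
+M\int_0^\infty\!\!\int\varphi\,\phi(\hat\lambda)\,d\sigma\,dt\ge0
\end{equation}
for all these pairs $(\phi,\psi)$ and all $0\le\varphi\in C^1_c([0,\infty)\times\R^d)$. A function $\rho$ is an \emph{entropy solution} if $\delta_{\rho(t,x)}$ is a mv entropy solution. Taking $\phi_0^+$, and $\phi_c^-$ with $c=\|\rho\|_\infty$, shows that $\rho$ then solves \eqref{law} in distributions. It thus has a version that is weakly continuous in $t$, which we always use.

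For uniqueness we assume that $\Omega$ has no slits: with $B_\eps(x)$ the Euclidean ball,
\begin{equation}\label{noslit}
\limsup_{\eps\to0}\frac{|\Omega\cap B_\eps(x)|}{|B_\eps(x)|}\le\frac12\qquad\text{for $\sigma$-a.e. }x .
\end{equation}

\begin{theorem}\label{unique}
Under \eqref{noslit}, there is at most one mv entropy solution with given data, and it is of the form $\delta_{\rho(t,x)}$.
\end{theorem}

Let $(\eta^N_t)$ have generator $L_N$ and initial law $\bigotimes_{x\in\Omega_N}\theta_{\rho^N(x)}$. The $\rho^N(x)\in\dens$ are uniformly bounded, and $\rho^N([N\cdot])\to\rho_0$ in $L^1$ on bounded subsets of $\Omega$. The main result is Theorem 2.2 of \cite{ba}, without its irreducibility assumption.

\begin{theorem}\label{main}
For either model, let $h(\rho)=\nu_\rho(j)$, and assume \eqref{noslit}. Then \eqref{law} has a unique entropy solution $\rho$ with data $\rho_0,\hat\lambda$, and for every $t>0$,
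\[
\alpha^N_t:=N^{-d}\sum_{x\in\Omega_N}\eta^N_{Nt}(x)\,\delta_{x/N}\longrightarrow\rho(t,x)\,dx
\]
in probability, for the vague topology of measures on $\Omega$.
\end{theorem}

\noindent\textbf{Remark.} In \cite{ba}, $\Omega$ is said to have locally finite perimeter, and $\sigma$ is used as its perimeter measure. When $\sigma=|\nabla\one_\Omega|$, the ratio in \eqref{noslit} tends to $1/2$ at $\sigma$-a.e.\ point (\cite[Section 3.5]{afp}), so all such domains are covered. Finiteness of $|\nabla\one_\Omega|$ alone would not suffice. Take the totally asymmetric simple exclusion process in $(0,1)\setminus\{1/2\}$, initially empty, with reservoir density $1/2$ at the point $1/2$ and $0$ elsewhere. For odd $N$ it stays empty. For even $N$ its right half has a nonzero limit, by Theorem \ref{main} on $(1/2,1)$. Condition \eqref{noslit} enters only through Theorem \ref{unique}, so our proof applies whenever that uniqueness statement, which \cite{ba} takes as given, is true.

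\subsection{Hydrostatic limit and stationary entropy solutions}

Let $n$ be a unit vector, and suppose that
\[
\{a<n\cdot x<b\}\subset\Omega\subset\{a'<n\cdot x<b'\}
\]
for some reals $a'\le a<b\le b'$. Let $\hat\lambda=\lambda_a$ on $\partial\Omega\cap\{n\cdot x\le a\}$ and $\hat\lambda=\lambda_b$ on $\partial\Omega\cap\{n\cdot x\ge b\}$. After replacing $n$ by $-n$ if necessary, $\lambda_a\le\lambda_b$. Let $I\subset\dens$ be the largest interval containing $[\lambda_a,\lambda_b]$ such that $h\cdot n$ is constant on each of $I\cap[0,\lambda_a]$ and $I\cap[\lambda_b,\infty)$. Assume that $h\cdot n$ has a unique minimizer $\rho^*$ on $I$. Then $\rho^*\in[\lambda_a,\lambda_b]$.

Let $O$ be the slab $\{a<n\cdot x<b\}$, to which we add $\Omega\cap\{n\cdot x\le a\}$ if $\rho^*=\lambda_a$, and $\Omega\cap\{n\cdot x\ge b\}$ if $\rho^*=\lambda_b$. A \emph{stationary mv entropy solution} is a time-independent Young measure such that, for some $M$, all pairs $(\phi^\pm_c,\psi^\pm_c)$ and all $0\le\varphi\in C_c^1(\R^d)$,
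\begin{equation}\label{stationary}
\int_\Omega\nabla\varphi\cdot\pi_x(\psi)\,dx+M\int\varphi\,\phi(\hat\lambda)\,d\sigma\ge0 .
\end{equation}
The next two statements are Theorems 2.3(i) and 2.4 of \cite{ba}.

\begin{theorem}\label{stat}
If $\pi$ is a stationary mv entropy solution, then a.e.\ $\pi_x$ is carried by $I$. It is carried by $[0,\rho^*]$ where $n\cdot x<b$, and by $[\rho^*,\infty)$ where $n\cdot x>a$. In particular $\pi_x=\delta_{\rho^*}$ a.e.\ in $O$.
\end{theorem}

\begin{theorem}\label{static}
For either model, let $h(\rho)=\nu_\rho(j)$. Let $\nu^N$ be invariant for $L_N$ and, for large $N$, stochastically dominated by $\nu^N_R$, where $R\in\dens$ is fixed. Then under $\nu^N$ the empirical measure on $O$ converges in probability to $\rho^*dx$. For every Lipschitz $g$, the functions $x\mapsto\nu^N(\tau_{[Nx]}g)$ converge to $\nu_{\rho^*}(g)$ in $L^1_{\rm loc}(\overline O)$.
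\end{theorem}

\section{Proofs of Theorems \ref{main} and \ref{static}}\label{micro}

\subsection{Coupling open systems}

A \emph{move} $\omega$ consists of a step $z\in\Z^d\setminus\{0\}$, a length $k\in\N$, and a map $T_\omega$ on configurations over $S_\omega=\{0,z,\dots,kz\}$. Its range is $r_\omega=k|z|$. Each model is obtained by performing all translates of each move $\omega$ at a rate $m(d\omega)$, with the following properties.
\begin{itemize}
\item[(M1)] $T_\omega$ is nondecreasing. It either leaves a configuration unchanged or displaces one particle by a positive multiple of $z$.
\item[(M2)] $r_\omega\le\Delta$ and $\int|S_\omega|\,r_\omega\,m(d\omega)<\infty$. Lengths $k>1$ occur only if $\K=1$.
\item[(M3)] If the pair $(z,k)$ occurs, $\eta(0)>0$ and $\eta(z)<\K$, then the moves of step $z$ and length $k$ that change $\eta$ have positive measure.
\end{itemize}
Let $J_\omega(\eta)$ be the displacement in (M1), or $0$ if there is none. Then $|J_\omega|\le r_\omega$ and $j=\int J_\omega\,m(d\omega)$.

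For the Misanthrope's process, take $k=1$ and $\omega=(z,s)$, with $z\neq0$, $p(z)>0$, $0<s<\|b\|_\infty$ and $m(d\omega)=p(z)\,ds$. A particle goes from $0$ to $z$ if $s<b(\eta(0),\eta(z))$. Only monotonicity needs checking, so let $\eta\le\xi$. If only $\eta$ jumps, the monotonicity of $b$ forces $\eta(z)<\xi(z)$. If only $\xi$ jumps, it forces $\eta(0)<\xi(0)$. In both cases the order is preserved.

Let $\Theta_\rho$ be the quantile function of $\theta_\rho$, and $U$ be uniform on $(0,1)$. Then $\Theta_\rho(U)$ has law $\theta_\rho$ and is nondecreasing in $\rho$, so
\begin{equation}\label{quantile}
\Exp\big(\Theta_\rho(U)-\Theta_c(U)\big)^\pm=(\rho-c)^\pm .
\end{equation}
It follows that $\overline g(\rho):=\nu_\rho(g)$ is Lipschitz whenever $g$ is. For $g=J_\omega$ its constant is at most $2|S_\omega|r_\omega$, so $h=\overline j$ is Lipschitz.

We now construct $\eta_t=\eta^N_{Nt}$ jointly with systems $\xi^c_t$, $c\in\dens$, whose reservoirs have constant density $c$. Take a Poisson process of \emph{events} $(t,x,\omega)$, of intensity $N\,dt\,m(d\omega)$ for each $x\in\Z^d$. Discard those whose support $S=x+S_\omega$ misses $\Omega_N$. At each event, draw new independent uniform variables $U_y$, $y\in S\setminus\Omega_N$. Fill these sites with $\Theta_{\lambda_N(y)}(U_y)$ particles in $\eta$, and $\Theta_c(U_y)$ in $\xi^c$. Apply the translate of $T_\omega$ to every configuration, then erase the reservoir sites.

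Traced backwards in time, the set of sites influencing a given one is dominated by a branching process with growth rate $N\int|S_\omega|^2m(d\omega)<\infty$. As usual, this makes the construction well defined, with bounded local functions as a core. The generator of $\eta$ is $NL_N$.

Set $\xi^c_0(y)=\Theta_c(U_y)$ for $y\in\Omega_N$, with further independent uniforms. Let $\Lambda\in\dens$ bound the reservoir densities, and also the $\rho^N(y)$ or $R$. For Theorem \ref{main}, take $\eta_0(y)=\Theta_{\rho^N(y)}(U_y)$. For Theorem \ref{static}, take $\eta_0\sim\nu^N$ with $\eta_0\le\xi_0^\Lambda$. Then at all times
\begin{equation}\label{order}
\xi^0_t=0,\qquad \xi_t^r\vee\xi^c_t=\xi_t^{r\vee c},\qquad \eta_t\le\xi_t^\Lambda,\qquad \xi^c_t\sim\nu^N_c .
\end{equation}
The first three follow from (M1). The last holds because \eqref{open} gives $\nu_c^N(L_Nf)=\nu_c(Lf)=0$ when $\lambda_N\equiv c$.

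Fix $c$, and let $(\zeta,\zeta',\phi)$ be either $(\eta,\xi^c,\phi_c^+)$ or $(\xi^c,\eta,\phi_c^-)$. At an event with map $T$, once the reservoir sites are filled, define on $S$
\[
D=T(\zeta\vee\zeta')-T\zeta\vee T\zeta' .
\]
By (M1), $D\ge0$. Since $(\zeta-\zeta')^+=\zeta\vee\zeta'-\zeta'$, we have the identity (compare \cite{cm,ct})
\begin{equation}\label{identity}
(T\zeta-T\zeta')^+-(\zeta-\zeta')^+=\big[T(\zeta\vee\zeta')-\zeta\vee\zeta'\big]-\big[T\zeta'-\zeta'\big]-D .
\end{equation}
Each bracket sums to zero over $S$. Thus $T$ lowers both $\sum_S(\eta-\xi^c)^+$ and $\sum_S(\eta-\xi^c)^-$ by $\sum_S D$. We call $D(y)$ the number of \emph{annihilations} at $y$.

\subsection{Average entropy inequality and local equilibrium}

Given $0\le\varphi\in C^1_c([0,\infty)\times\R^d)$, set
\begin{align*}
\mathcal D_N&=N^{-d}\,\Exp\sum_{\text{events}}\ \sum_{y\in S}\varphi(t,\tfrac yN)D(y),\\
\mathcal E_N&=N^{-d}\sum_{x\in\Omega_N}\Exp\Big\{\varphi(0,\tfrac xN)(\zeta_0-\zeta'_0)^+(x)+\int_0^\infty\partial_t\varphi(t,\tfrac xN)(\zeta_t-\zeta'_t)^+(x)\,dt\\
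&\hspace{3.5cm}+\int_0^\infty\nabla_x\varphi(t,\tfrac xN)\cdot\big[\tau_xj(\zeta_t\vee\zeta'_t)-\tau_xj(\zeta'_t)\big]dt\Big\}.
\end{align*}

\begin{proposition}\label{prop_entropy}
With $M=C_0\int|S_\omega|(1+r_\omega)\,m(d\omega)$,
\[
0\le\mathcal D_N\le\mathcal E_N+M\int_0^\infty\!\!\int\varphi\,\phi(\hat\lambda)\,d\sigma\,dt+o(1).
\]
In particular, the expected number of annihilations in a bounded macroscopic space-time region is $O(N^d)$.
\end{proposition}

\begin{proposition}\label{prop_young}
Every sequence $N\to\infty$ has a subsequence along which the following hold, for some Young measure $\pi$ carried by $[0,\Lambda]$. If $\eta$ is stationary, $\pi$ does not depend on $t$.

(i) For $g(\eta)=\eta(0)$ or $g=j$, for $c\in\dens$ and $\varphi\in C_c([0,\infty)\times\R^d)$,
\begin{equation}\label{young}
N^{-d}\sum_{x\in\Omega_N}\int_0^\infty\varphi(t,\tfrac xN)\,\Exp\,\tau_xg(\eta_t\vee\xi^c_t)\,dt\longrightarrow\int_Q\varphi\ \pi_{t,x}\big(\overline g(\cdot\vee c)\big)\,dx\,dt .
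\end{equation}

(ii) If $\pi_{t,x}=\delta_{\rho(t,x)}$ a.e.\ on $(0,\infty)\times\Omega'$, with $\Omega'\subset\Omega$ open, then for $f\in C_c(\Omega')$ the functions
\[
G_N(t)=\Exp\Big|\alpha_t^N(f)-\int f(x)\rho(t,x)\,dx\Big|
\]
tend to $0$ in $L^1_{\rm loc}(0,\infty)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Take a subsequence as in Proposition \ref{prop_young}. By \eqref{quantile}, the initial term of $\mathcal E_N$ converges to the second integral in \eqref{entropy}. The other terms are linear combinations of functions of $\eta\vee\xi^c$, of $\eta=\eta\vee\xi^0$, and of $\xi^c\sim\nu^N_c$. By \eqref{young}, they converge to the first integral in \eqref{entropy}. Proposition \ref{prop_entropy} thus shows that $\pi$ is a mv entropy solution. By Theorem \ref{unique}, $\pi=\delta_\rho$, where $\rho$ is the unique entropy solution. Hence $G_N\to0$ in $L^1_{\rm loc}$ along the full sequence.

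Let $f\in C^1_c(\Omega)$. Since $f(\cdot/N)$ vanishes at reservoir sites, an event changes $\alpha^N_t(f)$ by at most $Cr_\omega N^{-d-1}$. Events that can change it occur at rate at most $CN^{d+1}|S_\omega|\,m(d\omega)$. By (M2), $\Exp|\alpha^N_t(f)-\alpha^N_s(f)|\le C|t-s|$. The $G_N$ are therefore equicontinuous, and $G_N(t)\to0$ for every $t>0$. Countably many such $f$ determine vague convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{static}]
The same passage to the limit, with product test functions vanishing at $t=0$, gives \eqref{stationary}. By Theorem \ref{stat}, every limit $\pi$ equals $\delta_{\rho^*}$ on $O$. Since $G_N$ is now constant in time, Proposition \ref{prop_young}(ii) gives the first claim.

Next, $|\eta-\xi^{\rho^*}|=2\,\eta\vee\xi^{\rho^*}-\eta-\xi^{\rho^*}$. So \eqref{young} shows that $\int_0^1\Exp|\eta_t-\xi^{\rho^*}_t|([Nx])\,dt\to0$ in $L^1_{\rm loc}(O)$. As $\eta_t\sim\nu^N$ and $\xi_t^{\rho^*}\sim\nu^N_{\rho^*}$, the second claim holds in $L^1_{\rm loc}(O)$. It extends to $\overline O$ because the functions involved are uniformly bounded.
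\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_entropy}]
Let the compact set $K\subset\R^d$ contain the spatial support of $\varphi$. Say that $S=x+S_\omega$ \emph{straddles} if it meets both $\Omega_N$ and its complement. With $C$ independent of $N$ and $\omega$,
\begin{equation}\label{count}
\sum_{x:\ S\text{ straddles}}|S\cap NK|\le C\,|S_\omega|\,r_\omega N^{d-1}.
\end{equation}
For $r_\omega>N$, this holds because each site lies in $|S_\omega|$ translates. For $r_\omega\le N$, fix a lattice path of $r_\omega$ unit steps through $S_\omega$. If $S$ straddles and meets $NK$, then one of the $r_\omega+1$ points of the translated path is a reservoir site adjacent to $\Omega_N$ and within distance $N$ of $NK$. By \eqref{trace} with $r=1$, there are $O(N^{d-1})$ such sites. Hence there are $O(r_\omega N^{d-1})$ such $x$, which proves \eqref{count}.

The quantity $N^{-d}\sum_{y\in\Omega_N}\varphi(t,y/N)(\zeta_t-\zeta'_t)^+(y)$ vanishes for large $t$. Its initial value, its continuous variation and its jumps therefore add up to zero. The first two have as expectations the first two terms of $\mathcal E_N$.

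To bound a jump, sum \eqref{identity} against $N^{-d}\varphi(t,y/N)$ over $y\in S$. Leaving out a reservoir site $y$ increases this sum by at most $N^{-d}\varphi(t,y/N)(\zeta-\zeta')^+(y)$, and by \eqref{quantile} the last factor has mean $\phi(\lambda_N(y))$. The expected sum of the jumps is thus at most
\[
\int\big[A_N(\omega)+B_N(\omega)\big]m(d\omega)-\mathcal D_N ,
\]
where $A_N(\omega)$ is the contribution of the two brackets in \eqref{identity}, and
\[
B_N(\omega)=N^{1-d}\sum_{x:\ S\text{ straddles}}\ \sum_{y\in S\setminus\Omega_N}\phi(\lambda_N(y))\int_0^\infty\varphi(t,\tfrac yN)\,dt .
\]
Each bracket describes the displacement of at most one particle. It contributes a difference of two values of $\varphi$, which is $O(r_\omega/N)$ and vanishes unless $S$ meets $NK$. Together with \eqref{count}, this gives
\begin{equation}\label{dominate}
|A_N(\omega)|+B_N(\omega)\le C\,|S_\omega|\,r_\omega .
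\end{equation}
For fixed $\omega$, straddling translates contribute $O(1/N)$ to $A_N(\omega)$, and Taylor's formula gives
\[
A_N(\omega)=N^{-d}\sum_{x\in\Omega_N}\int_0^\infty\nabla_x\varphi(t,\tfrac xN)\cdot\Exp\big[\tau_xJ_\omega(\zeta_t\vee\zeta_t')-\tau_xJ_\omega(\zeta'_t)\big]dt+o(1).
\]
By \eqref{trace} with $r=r_\omega$,
\[
\limsup_N B_N(\omega)\le C_0|S_\omega|(1+r_\omega)\int_0^\infty\!\!\int\varphi\,\phi(\hat\lambda)\,d\sigma\,dt .
\]
These two relations may be integrated in $\omega$, by \eqref{dominate} and (M2). This proves the inequality. The last assertion follows because $\mathcal E_N=O(1)$, as $j$ is bounded and $\Exp\eta_t(x)\le\Lambda$.
\end{proof}

\subsection{Packing along a line}

Fix a step $z$ that occurs. For $\ell\in\N$, consider the segment $\Gamma_x=\{x+z,\dots,x+\ell z\}$. Write $\av{\cdot}$ for the average over $\Gamma_x$ at time $t$, so that $\av{g(\eta)}=\ell^{-1}\sum_{y\in\Gamma_x}\tau_yg(\eta_t)$ and $\av{\eta}=\ell^{-1}\sum_{y\in\Gamma_x}\eta_t(y)$. For random fields $Y,Y'$ indexed by $(t,x)$, write $Y\lesssim Y'$ if for every compact $K\subset Q$,
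\[
\lim_{\ell\to\infty}\limsup_{N\to\infty}N^{-d}\int\sum_{x:\,(t,x/N)\in K}\Exp\,(Y-Y')^+\,dt=0 .
\]
For these $x$ and large $N$, the segment lies in $\Omega_N$. The next lemma is a version, on a single line, of the local ordering property of \cite{rez}. Its underlying idea, that nearby opposite discrepancies may annihilate, is classical (see \cite[Chapter VIII]{lig} and \cite{bm}).

\begin{lemma}\label{packing}
For every $c\in\dens$, $\av{|\eta-\xi^c|}\lesssim|\av{\eta}-\av{\xi^c}|$.
\end{lemma}

\begin{proof}
The two sides differ by $2W/\ell$, where
\[
W=\min\Big(\sum_{\Gamma_x}(\eta-\xi^c)^+,\ \sum_{\Gamma_x}(\eta-\xi^c)^-\Big).
\]
Fix a length $k$ that occurs with $z$, and let $\ell>k$. Let $P=\sum_{\Gamma_x}(\eta+\xi^c)$, and suppose that $P\le q$.

Suppose that in one of the two configurations, for some $1\le i\le\ell-k$, the site $x+iz$ is not empty and $x+(i+1)z$ is not full. By (M3), a set of moves of positive measure, supported in $\Gamma_x$, changes that configuration. Apply one of them to the pair, and repeat for as long as possible. Particles only move forward, so this stops after at most $q\ell$ moves.

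On the first $\ell-k+1$ sites, each configuration then has the form $(0,\dots,0,*,\K,\dots,\K)$, where either string may be empty. Any two configurations of this form are ordered. The other $k-1$ sites hold at most one particle each, by (M2). So $W\le k$ at the end. If $W>k$ at the start, an annihilation has taken place in $\Gamma_x$.

There are finitely many pairs on $\Gamma_x$ with $P\le q$, and events meeting $\Gamma_x$ have total rate at most $N\ell\int|S_\omega|\,m(d\omega)$. So, with probability at least some $\delta=\delta(q,\ell)>0$, the next events meeting $\Gamma_x$ carry out this procedure within time $1/N$. By the Markov property at time $t$,
\[
\delta\,\Prob(W>k,\ P\le q)\le\Exp\big[\text{number of annihilations in $\Gamma_x$ during }(t,t+1/N]\big].
\]
Sum over $x$ and integrate over $t$, with $(t,x/N)\in K$. Each annihilation gets weight at most $\ell/N$, so by Proposition \ref{prop_entropy} the right side becomes $O(N^{d-1})$. Finally,
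\[
\Exp W\le k+q\,\Prob(W>k,\ P\le q)+\Exp[P;\,P>q].
\]
Since $P\le2\sum_{\Gamma_x}\xi^{\Lambda\vee c}$, the last term vanishes as $q\to\infty$, uniformly in $N,t,x$. Divide by $\ell$, and let $N$, then $q$, then $\ell$ tend to infinity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_young}]
Let $u=\av{\eta}\wedge\Lambda$. Let $g$ be $\eta(0)$, or $J_\omega$ for a move of step $z$. In both cases $g$ is Lipschitz and depends only on sites of $\Z z$. By \eqref{order} and the law of large numbers,
\[
|\av{g(\xi^r)}-\overline g(r)|\lesssim0\quad(r\in\dens),\qquad |\av{\eta}-u|\le|\av{\xi^\Lambda}-\Lambda|\lesssim0 .
\]
So Lemma \ref{packing} gives $\av{|\eta-\xi^r|}\lesssim|u-r|$ for each $r$. Moreover $|\eta\vee\xi^c-\xi^{r\vee c}|\le|\eta-\xi^r|$ by \eqref{order}. The finitely many sites past the end of $\Gamma_x$ contribute $O(1/\ell)$ in mean, so
\[
\big|\av{g(\eta\vee\xi^c)}-\overline g(u\vee c)\big|\lesssim C\av{|\eta-\xi^r|}+|\overline g(r\vee c)-\overline g(u\vee c)|\lesssim C'|u-r| .
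\]
Take the minimum over $r$ in a finite $\eps$-net of $[0,\Lambda]$, and let $\eps\to0$. This yields
\begin{equation}\label{oneblock}
\big|\av{g(\eta\vee\xi^c)}-\overline g(u\vee c)\big|\lesssim0 .
\end{equation}

By the Banach--Alaoglu theorem, Young measures carried by $[0,\Lambda]$ are sequentially compact for convergence against $L^1(Q;C[0,\Lambda])$. Choose a subsequence along which, for all $z$ and $\ell$, the laws of $u(t,[Nx])$ converge to a Young measure $\pi^{z,\ell}$. Let $\pi^z$ be a subsequential limit of $\pi^{z,\ell}$ as $\ell\to\infty$. It is time-independent if $\eta$ is stationary.

For $\varphi\in C_c(Q)$, replacing $\tau_xg$ by its average over $\Gamma_x$ changes the left side of \eqref{young} by $o(1)$. Hence \eqref{oneblock} gives \eqref{young} with $\pi^z$ in place of $\pi$. This extends to all the stated $\varphi$, because the expectations are bounded and $\partial Q$ is Lebesgue-null.

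For $g=\eta(0)$, the left side of \eqref{young} does not involve $z$. Therefore, for a.e.\ $(t,x)$, neither does the continuous function $c\mapsto\pi^z_{t,x}(\cdot\vee c)$. Its right derivative at $c<\Lambda$ is $\pi^z_{t,x}([0,c])$. So all the $\pi^z$ are equal to a single $\pi$. Integrating \eqref{young} for $g=J_\omega$ against $m$ gives (i) for $g=j$, by dominated convergence.

For (ii), fix $z$ and $0<t_1<t_2$. By continuity of $f$, and since $|\av\eta-u|\lesssim0$,
\[
\limsup_N\int_{t_1}^{t_2}G_N\,dt\le\liminf_{\ell}\int_{t_1}^{t_2}\!\!\int|f(x)|\,\pi^{z,\ell}_{t,x}\big(|\cdot-\rho(t,x)|\big)\,dx\,dt=0 .\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{unique} and \ref{stat}}\label{macro}

Let $L_h$ be the Lipschitz constant of $h$ for the Euclidean norm $\|\cdot\|$, and set $\|x\|_*=(1+\|x\|^2)^{1/2}$.

\subsection{Proof of Theorem \ref{unique}}

The average of two mv entropy solutions with the same data is again one. It is therefore enough to show that every such solution $\pi$ is a Dirac mass a.e.

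We treat time as one more coordinate, and write $X=(t,x)\in\R^{1+d}$. Let $\Sigma$ be the measure on $\partial Q$ equal to $dt\,d\sigma$ on $(0,\infty)\times\partial\Omega$ and to $dx$ on $\{0\}\times\Omega$. Then $|\nabla\one_Q|\le\Sigma$. Let $w$ equal $\hat\lambda$ on the first set and $\rho_0$ on the second. With $\Psi_c^\pm=(\phi_c^\pm,\psi_c^\pm)$ and $M\ge1$, \eqref{entropy} implies
\begin{equation}\label{distr}
\Div\big[\one_Q\,\pi(\Psi^\pm_c)\big]\le M(w-c)^\pm\,\Sigma\qquad\text{in }\mathcal D'(\R^{1+d}).
\end{equation}
We shall use the following fact. A distribution $\mu\le C\Sigma$ is a Radon measure whose singular part with respect to $\Sigma$ is nonpositive, so that $\mu\le(d\mu/d\Sigma)\,\Sigma$.

\medskip\noindent
\emph{Step 1: extension by a constant.} The function $F(r,c)=\Psi_c^+(r)+\Psi_c^-(r)$ is symmetric and Lipschitz, and vanishes for $r=c$. Fix $\kappa\in\dens$, set $\pi_X=\delta_\kappa$ for $X\notin Q$, and let $\mu_c=\Div\pi(F(\cdot,c))$. By \eqref{distr} and $|\nabla\one_Q|\le\Sigma$, we have $\mu_c\le C\Sigma$ for some $C=C(c,\kappa)$. Checking the three possible positions of $r$ gives
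\[
F(r,c)+F(r,\kappa)-F(c,\kappa)=2\Psi^+_{c\vee\kappa}(r)+2\Psi^-_{c\wedge\kappa}(r).
\]
This is a boundary entropy pair in the sense of \cite{ott}. It vanishes at $r=\kappa$, so its $\pi$-average vanishes outside $Q$. With $e=M|w-\kappa|$, \eqref{distr} therefore gives $\mu_c+\mu_\kappa\le2e\Sigma$. Set $\gamma=e-d\mu_\kappa/d\Sigma\in L^1_{\rm loc}(\Sigma)$. The case $c=\kappa$ shows that $\gamma\ge0$, and the fact above yields
\begin{equation}\label{twosides}
\mu_\kappa\le(e-\gamma)\Sigma,\qquad \mu_c\le(e+\gamma)\Sigma\quad\text{for all }c\in\dens .
\end{equation}

\noindent
\emph{Step 2: doubling of variables.} Let $\chi_\eps$ be a smooth compactly supported mollifier, which is the product of an even kernel in $t$ and a radially nonincreasing kernel in $x$. The latter is a mixture of uniform laws on balls. By \eqref{noslit} for $t>0$, and by evenness for $t=0$,
\begin{equation}\label{half}
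\limsup_{\eps\to0}\chi_\eps*\one_Q\le\tfrac12\qquad\Sigma\text{-a.e.}
\end{equation}
Let $V(X,Y)=\iint F(r,s)\,\pi_X(dr)\pi_Y(ds)$. For $0\le\varphi\in C_c^\infty(\R^{1+d})$, let $\Phi(X,Y)=\varphi(\frac{X+Y}2)\chi_\eps(X-Y)$. Both $V$ and $\Phi$ are symmetric. Using \eqref{twosides}, and $\pi_Y=\delta_\kappa$ for $Y\notin Q$, we get
\begin{align*}
-\iint V\cdot(\nabla_X+\nabla_Y)\Phi\,dX\,dY&=2\iint\mu_s\big(\Phi(\cdot,Y)\big)\,\pi_Y(ds)\,dY\\
&\le2\iint\Phi(X,Y)\big[e(X)+\gamma(X)(2\cdot\one_Q(Y)-1)\big]dY\,\Sigma(dX).
\end{align*}
Let $\eps\to0$. By \eqref{half} and Fatou's lemma, the upper limit of the right side is at most $2\int\varphi e\,d\Sigma$. On the left, $(\nabla_X+\nabla_Y)\Phi=\nabla\varphi(\frac{X+Y}2)\chi_\eps(X-Y)$, and since $F$ is Lipschitz,
\[
\|V(X,Y)-V(X,X)\|\le C\int\big|\pi_X([0,s])-\pi_Y([0,s])\big|\,ds .
\]
By continuity of translations in $L^1_{\rm loc}$, the left side tends to $-\int V_0\cdot\nabla\varphi$, where $V_0(X)=V(X,X)$. Thus
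\[
\Div V_0\le2M|w-\kappa|\,\Sigma .
\]

\noindent
\emph{Step 3: conclusion.} The field $V_0$ vanishes outside $Q$, so it does not depend on $\kappa$. Taking the infimum over rational $\kappa\in\dens$ in the bound for the density of $\Div V_0$ gives $\Div V_0\le0$.

The time component of $V_0$ is $v=\iint|r-s|\,\pi_X(dr)\pi_X(ds)$, and its space component has norm at most $L_hv$. Since $V_0$ is bounded and vanishes for $t<0$, a cutoff allows the test function $\varphi=\exp(-(L_h+1)t-\|x\|_*)$. We obtain $0\le\int V_0\cdot\nabla\varphi\le-\int v\varphi$. So $v=0$ a.e., and $\pi_X$ is a Dirac mass. \qed

\subsection{Proof of Theorem \ref{stat}}

Let $[r_-,r_+]$ be the smallest interval carrying a.e.\ $\pi_x$.

\begin{lemma}\label{sweep}
Let $(\phi,\psi)$ be one of the entropy pairs, $n'=\pm n$, $\delta>0$ and $s\in\R$. Suppose that $\psi\cdot n'\ge\delta\phi$ on $[r_-,r_+]$, and that $\phi(\hat\lambda)=0$ on $\partial\Omega\cap\{n'\cdot x<s\}$. Then $\pi_x(\phi)=0$ a.e.\ on $\Omega\cap\{n'\cdot x<s\}$.
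\end{lemma}

\begin{proof}
Let $\varphi(x)=[(s-n'\cdot x)^+]^2\exp(-A\,n'\cdot x-\|x\|_*)$, with $A\delta=L_h+1$. Since $\|\psi\|\le L_h\phi$, we have $\nabla\varphi\cdot\psi\le-\varphi\phi$ on $[r_-,r_+]$. Both $\varphi$ and $\nabla\varphi$ are integrable on $\Omega$, which lies in a slab, and $\varphi\,\phi(\hat\lambda)=0$ on $\partial\Omega$. After a cutoff, \eqref{stationary} gives $\int_\Omega\varphi\,\pi_x(\phi)\,dx\le0$.
\end{proof}

The first hypothesis of the lemma holds for $\phi_c^+$ if $c$ minimizes $h(r)\cdot n'-\delta r$ on an interval whose right end is at least $r_+$. It holds for $\phi^-_c$ if $c$ maximizes this function on an interval whose left end is at most $r_-$.

Suppose that $r_+>\sup I$. Then $h\cdot n$ is not constant on $[\lambda_b,r_+]$. For one of the two choices of $n'$ and small $\delta$, the function $h(r)\cdot n'-\delta r$ therefore has a minimizer $c<r_+$ on this interval. As $\phi_c^+(\hat\lambda)=0$, the lemma with $s$ large shows that a.e.\ $\pi_x$ is carried by $[0,c]$. This contradicts the definition of $r_+$. In the same way, a maximizer on $[r_-,\lambda_a]$ rules out $r_-<\inf I$. Hence $[r_-,r_+]\subset I$.

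Now let $c_\delta$ minimize $h(r)\cdot n-\delta r$ on $[\rho^*,r_+\vee\rho^*]$. Since $c_\delta\ge\lambda_a$, the lemma applies to $\phi^+_{c_\delta}$ with $n'=n$ and $s=b$. So $\pi_x$ is carried by $[0,c_\delta]$ where $n\cdot x<b$. As $\rho^*$ is the only minimizer of $h\cdot n$ on $I$, we have $c_\delta\to\rho^*$ as $\delta\to0$.

Likewise, let $c'_\delta$ maximize $-h(r)\cdot n-\delta r$ on $[r_-\wedge\rho^*,\rho^*]$. The lemma applies to $\phi^-_{c'_\delta}$ with $n'=-n$ and $s=-a$, and $c'_\delta\to\rho^*$. So $\pi_x$ is carried by $[\rho^*,\infty)$ where $n\cdot x>a$.

Finally, uniqueness of the minimizer forces $\rho^*=\min I$ if $\rho^*=\lambda_a$, and $\rho^*=\max I$ if $\rho^*=\lambda_b$. This gives the statement on $O$. \qed

\appendix
\section{Exclusion process with overtaking}\label{overtaking}

Here $\K=1$. For each $z\in\{\pm e_1,\dots,\pm e_d\}$ we are given rates $\beta^z_1\ge\beta^z_2\ge\dots\ge0$ with $\sum_i i\beta_i^z<\infty$, and not all rates are zero. A particle at $x$ jumps to $x+iz$ at rate $\beta^z_i$ if this is the first empty site in direction $z$. The range $\Delta$ is the supremum of the $i$ for which some $\beta_i^z>0$, and
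\[
j(\eta)=\sum_z\sum_{i\ge1}iz\,\beta_i^z\,\eta(0)\eta(z)\cdots\eta((i-1)z)\,(1-\eta(iz)).
\]

The moves are the pairs $\omega=(z,k)$ for which $m(\omega):=\beta_k^z-\beta^z_{k+1}$ is positive. The map $T_\omega$ sends the particle at $0$ to the first empty site among $z,\dots,kz$, if both exist. Since $\sum_{k\ge i}m(z,k)=\beta_i^z$, these moves produce the stated rates. The process is thus a superposition of $k$-step exclusion processes, and the Bernoulli product measures $\nu_\rho$ are invariant (\cite{gui}).

Property (M3) is clear, and (M2) follows from $\sum_kk(k+1)m(z,k)=2\sum_ii\beta_i^z$. For (M1), let $\eta\le\xi$. If a particle of $\eta$ lands at $iz$, then either $\xi(iz)=1$ or a particle of $\xi$ lands there too. If a particle of $\xi$ leaves $0$, then $\eta$ also has an empty site among $z,\dots,kz$, so $T_\omega\eta(0)=0$. Hence $T_\omega\eta\le T_\omega\xi$, and Section \ref{micro} applies as written.

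\end{document}
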